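# A short proof of the Penrose correspondence on conformally Bochner–Kähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inoue identified a cohomology group of the Grassmannian twistor space of a conformally Bochner–Kähler manifold with the solution space of a field equation, and gave an explicit formula for the inverse map. We give a short proof of both statements. The key observation is that his formula produces the Dolbeault representative that is coclosed along the fibres. Its closedness then needs checking only in horizontal degrees one and two, where it is the field equation. The proof does not require the Ricci tensor to be parallel.

## 1. The theorem

Fix integers $0<k<n$ and $h\ge0$, and put $l=n-k$ and $N=kl$. Repeated indices are summed, with ranges
$$1\le a,b,c,d\le n,\qquad 1\le i,j,s\le k,\qquad k<\mu,\nu,\sigma\le n .$$

Let $X$ be a complex $n$-manifold with a Hermitian metric that is locally conformal to a Bochner–Kähler metric. These local Kähler metrics differ by constant factors, so they share one Levi-Civita connection $\nabla$. As in [I], all local formulas refer to one of them.

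In a unitary frame $(e_a)$ of $T=T^{1,0}X$, write $R(e_a,e_{\bar b})e_c=R_{a\bar bc\bar d}\,e_d$. The Bochner–Kähler condition says that
$$R_{a\bar bc\bar d}=P_{a\bar b}\delta_{cd}+P_{a\bar d}\delta_{cb}+P_{c\bar b}\delta_{ad}+P_{c\bar d}\delta_{ab}\tag{1}$$
for a Hermitian tensor $P$. In terms of Inoue's normalized Ricci and scalar curvatures, $P_{a\bar b}=\mathcal R_{a\bar b}-\frac r2\delta_{ab}$ and $2P_{a\bar a}=(n+2)r$.

Let $\pi:Z\to X$ be the bundle of $k$-planes in $T$, with tautological bundle $S$, and put $H=\det S^*$. The complex structure of $Z$ is the usual one along the fibres. On the horizontal space at a plane $S$, it is that of $X$ with the sign reversed on $S$. This structure is integrable [OR].

Let $V$ be a complex vector bundle with connection on $X$ such that the curvature of
$$W=H^{-n-h}\otimes\pi^*V$$
has no $(0,2)$-part. Then $W$ is holomorphic. Put
$$U=K_X^{-k}\otimes V,\qquad \mathcal E=\hat S^h\Lambda^{0,k}\otimes U .$$
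Here $\hat S^h$ is the Cartan power, the irreducible summand of the symmetric power generated by the $h$-th power of a highest weight vector. If the Kähler metrics are only local, $\Lambda^{0,k}$ carries the conformal weight that identifies it with $\Lambda^kT$.

There is a natural isomorphism $H^N(Z_x,\mathcal O(W))\cong\mathcal E_x$, recalled in Lemma 1. Restriction to the fibres therefore defines the **Penrose transform**
$$\mathcal P:H^N(Z,\mathcal O(W))\to\Gamma(X,\mathcal E).$$

The **field equation** for $\phi\in\Gamma(X,\mathcal E)$ is
$$\begin{aligned}
&\bar\partial_X\phi=0,\quad\bar\partial_X^*\phi=0&&\text{if }h>0,\\
&\mathcal D_0\phi:=\big(k\nabla_{\bar a}\nabla_a+l\nabla_a\nabla_{\bar a}-(n+2)kl\,r\big)\phi=0&&\text{if }h=0 .
\end{aligned}$$
In the first line, $\phi$ is regarded as a $(0,k)$-form with values in $\hat S^{h-1}\Lambda^{0,k}\otimes U$, and $\bar\partial_X^*=-\iota(e_{\bar a})\nabla_a$.

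Put $\alpha_m=m(m+l+h-1)$ and $\beta_m=m(m+k+h-1)$, and define
$$g(x)=\sum_{m\ge0}\frac{x^m}{\alpha_1\cdots\alpha_m},\qquad f(x)=\sum_{m\ge0}\frac{x^m}{\beta_1\cdots\beta_m}.$$
Equivalently, $g=(l+h-1)!\,F^{(l+h-1)}$ and $f=(k+h-1)!\,F^{(k+h-1)}$, where $F(x)=\sum x^m/(m!)^2$. Inoue's formula is
$$\mathcal Q\phi=f(B+C)\,g(A)\,J\phi\ \in\ \Omega^{0,N}(Z,W).$$
Here $J,A,B,C$ are his operators $j,D_\alpha,D_\beta,D_\gamma$, written out in (7) below. The sums are finite.

**Theorem.**

(a) $\mathcal P$ is an isomorphism onto the space of solutions of the field equation.

(b) $\mathcal Q\phi$ is $\bar\partial$-closed if and only if $\phi$ solves the field equation. In that case its class is $\mathcal P^{-1}\phi$.

(c) $\mathcal Q\phi$ is the only representative of that class annihilated by the fibrewise adjoint $\bar\partial_0^*$ defined in Section 4.

## 2. Previous work and what is new

The Penrose transform on Riemannian twistor spaces is due to Hitchin [H] in dimension four and to Murray [M] in higher dimensions. Explicit inverses were given by Woodhouse [W] and Inoue [I3], respectively. In the Hermitian setting, Inoue first treated $\mathbb C^n$ [I2].

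The general isomorphism and inversion formula, for $n>2$, are Theorems 3.2 and 4.7 of [I]. I know of no proof other than Inoue's. The spectral sequence of a fibration with compact complex fibres, as in Eastwood [E], is a general method for statements like (a), but it does not by itself give the formula in (b).

The proof in [I] obtains the field equation from Kodaira's deformation theory and formal neighbourhoods of the fibres. It then verifies $\bar\partial\mathcal Q\phi=0$ in all degrees. This uses Plücker coordinates, fourfold commutators, and more than thirty operators listed in an appendix.

That verification also uses the assertion that a Bochner–Kähler metric has parallel Ricci tensor [I, Lemma 4.1]. The assertion holds only for locally symmetric metrics, and there are many others [TL, Br]. My comments and numbering refer to the 1996 preprint; I have not examined the text of the 2007 journal version.

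What is new here is the characterization (c) and the proof built on it.

* Instead of computing $\bar\partial\mathcal Q\phi$, we show that $L\mathcal Q\phi=0$ for **every** $\phi$, where $L=\bar\partial\bar\partial_0^*+\bar\partial_0^*\bar\partial$. This is a telescoping sum. It also explains $f$ and $g$, because the numbers $\alpha_p+\beta_q$ are eigenvalues of the fibre Laplacian.
* Injectivity, the field equation, surjectivity and the inversion formula all follow from this one identity.
* The argument covers all Bochner–Kähler metrics and uses no classification of them.

Coclosedness along the fibres is Woodhouse's gauge [W]. The use of an operator like $L$ is borrowed from the construction of BGG sequences [CSS, CD]. The fibre Laplacian is computed in the manner of Kostant [K]. No results of these papers are needed. Beyond basic Kähler geometry, we use Hodge theory, Serre duality and Bott's theorem on a Grassmannian, and Pieri's rule.

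## 3. The Dolbeault complex in a moving frame

### The frame bundle

On the unitary frame bundle $\mathrm{Fr}$, let $\theta^a$ be the canonical forms and $\theta^{\bar a}$ their conjugates. Write $\nabla e_b=\omega_{ab}e_a$, so that $\overline{\omega_{ab}}=-\omega_{ba}$. Omitting wedge signs, the structure equations are
$$d\theta^a=-\omega_{ab}\theta^b,\qquad d\omega_{ab}=-\omega_{ac}\omega_{cb}+R_{c\bar db\bar a}\,\theta^c\theta^{\bar d}.\tag{2}$$

Let $\nabla_a,\nabla_{\bar a},E_{ab}$ be the complex vector fields dual to $\theta^a,\theta^{\bar a},\omega_{ab}$. They act on $U$-valued functions through the pulled-back connection.

The components of a tensor on $X$ are functions on $\mathrm{Fr}$. On these, $\nabla_a$ and $\nabla_{\bar a}$ give the components of the covariant derivative. The field $E_{ab}$ acts on each argument of the tensor by
$$E_{ab}e_c=\delta_{bc}e_a,\qquad E_{ab}e_{\bar c}=-\delta_{ac}e_{\bar b}.\tag{3}$$
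The standard commutation relations are
$$[E_{ab},E_{cd}]=\delta_{bc}E_{ad}-\delta_{ad}E_{cb},\quad [E_{ab},\nabla_c]=\delta_{bc}\nabla_a,\quad [E_{ab},\nabla_{\bar c}]=-\delta_{ac}\nabla_{\bar b}.\tag{4}$$

We have $Z=\mathrm{Fr}/(\mathrm U(k)\times\mathrm U(l))$, with $S=\langle e_1,\dots,e_k\rangle$. The $(1,0)$-forms of $Z$ are spanned by $\theta^{\bar i},\theta^\mu,\omega_{\mu i}$. The $(0,1)$-forms are spanned by $\theta^i,\theta^{\bar\mu},\omega_{i\mu}$.

A frame trivializes the first two factors of $W=(\det S)^{n+h}\otimes(\det T)^{-k}\otimes U$, and their connection form is $(n+h)\omega_{ii}-k\omega_{aa}$. The curvature of $W$ vanishes on the pair $(e_j,e_{\bar\nu})$ of horizontal $(0,1)$-vectors. By (1), $R_{j\bar\nu i\bar i}=(k+1)P_{j\bar\nu}$ and $R_{j\bar\nu a\bar a}=(n+2)P_{j\bar\nu}$. Hence the curvature of $U$ satisfies
$$R^U_{a\bar b}=-\big(l-k+h(k+1)\big)P_{a\bar b}\tag{5}$$
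for $(a,b)=(j,\nu)$. Permuting the frame gives (5) for all $a\ne b$.

### Forms as polynomials

Let $\xi_{i\mu}$ denote interior product with $E_{i\mu}$, and put $\mathrm{vol}=\bigwedge_{i,\mu}\omega_{i\mu}$. A $W$-valued $(0,*)$-form on $Z$, pulled back to $\mathrm{Fr}$, can be written uniquely as $\psi\cdot\mathrm{vol}$. Here $\psi$ is a polynomial in the anticommuting variables $\theta^i,\theta^{\bar\mu},\xi_{i\mu}$, whose coefficients are $U$-valued functions.

We drop $\mathrm{vol}$ from the notation. Wedging with $\omega_{i\mu}$ is then the odd derivation $\partial/\partial\xi_{i\mu}$. Vector fields act only on the coefficients.

A form has **type** $(p,q;t)$ if it has degrees $p,q,t$ in the variables $\theta^i,\theta^{\bar\mu},\xi_{i\mu}$, respectively. Its degree as a form is then $N+p+q-t$. We call $p+q$ its **horizontal degree**, and write $\psi^{(m)}$ for the part of $\psi$ of horizontal degree $m$. Put
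$$u_\mu=\theta^i\xi_{i\mu},\qquad v_i=\xi_{i\mu}\theta^{\bar\mu},\qquad \kappa=\theta^iv_i=\theta^{\bar\mu}u_\mu .$$
The $u_\mu$ and $v_i$ are even, so they commute with all polynomials. The element $\kappa$ is odd.

To compute $\bar\partial$ at a point, choose a local section of $\mathrm{Fr}\to Z$ along which $\omega_{ij}$ and $\omega_{\mu\nu}$ vanish at that point. Modulo $(1,0)$-forms, (1) and (2) give
$$d\theta^i\equiv d\theta^{\bar\mu}\equiv0,\qquad d\omega_{i\mu}\equiv P_{j\bar i}\theta^j\theta^{\bar\mu}+P_{\mu\bar\nu}\theta^i\theta^{\bar\nu}.$$
Thus $\bar\partial$ differentiates the coefficients and adds the term $(d\omega_{i\mu})\xi_{i\mu}$. That is, $\bar\partial=\bar\partial_0+\bar\partial_1+\bar\partial_2$, where
$$\bar\partial_0=\omega_{i\mu}E_{i\mu},\qquad \bar\partial_1=\theta^i\nabla_i+\theta^{\bar\mu}\nabla_{\bar\mu},\qquad \bar\partial_2=-P_{j\bar i}\theta^jv_i-P_{\mu\bar\nu}\theta^{\bar\nu}u_\mu .\tag{6}$$
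The operator $\bar\partial_m$ raises horizontal degree by $m$.

### Inoue's operators

Put $\varepsilon=e_{\bar1}\wedge\dots\wedge e_{\bar k}$ and $\phi_\varepsilon=\phi(\varepsilon,\dots,\varepsilon)$, with $h$ arguments. Define
$$J\phi=\phi_\varepsilon,\qquad A=u_\mu\nabla_\mu,\qquad B=v_i\nabla_{\bar i},\qquad C=-P_{\mu\bar i}u_\mu v_i .\tag{7}$$

The operators $A,B,C$ descend to $Z$ because all indices are contracted. So does $J\phi$. Indeed, under $(g_1,g_2)\in\mathrm U(k)\times\mathrm U(l)$, the form $\phi_\varepsilon\mathrm{vol}$ is multiplied by $(\det g_1)^{-h-l}(\det g_2)^k$, and the trivializing section by the inverse factor.

To compare (7) with the definitions in [I, §4], evaluate those in a frame adapted to the given point of $Z$. Inoue's vector field $\mathcal F^{\bar i}_{\bar\mu}$ is then the image of $E_{i\mu}$, and his other $\mathcal F^{\bar a}_{\bar b}$ vanish. Hence his operators $D^a,D^{\bar a}$ are
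$$D^\mu=u_\mu,\qquad D^{\bar i}=v_i,\qquad D^i=D^{\bar\mu}=0 .$$
His $\tilde L_a,\tilde L_{\bar a}$ are horizontal Lie derivatives with a connection term and a curvature term subtracted. By Cartan's formula and (2), these subtractions leave $\nabla_a,\nabla_{\bar a}$. Therefore $D_\alpha=D^a\tilde L_a$, $D_\beta=D^{\bar a}\tilde L_{\bar a}$ and $D_\gamma=-\mathcal R_{a\bar b}D^{\bar b}D^a$ are $A$, $B$ and $C$. His $j$ is the equivariant lift $J$.

## 4. Harmonic forms on the fibres

On forms of type $(p,q;t)$, the operator $\bar\partial_0$ is, up to sign, the Dolbeault operator of each fibre $Z_x$ in degree $N-t$, with values in
$$W\otimes\Lambda^pS^*\otimes\Lambda^q(T/S).$$
Use the invariant inner product on the fibre: declare the monomials orthonormal, choose any Hermitian product on $U_x$, and integrate over $\mathrm{Fr}_x\cong\mathrm U(n)$. The adjoint of $E_{ab}$ is $E_{ba}$, so
$$\bar\partial_0^*=\xi_{i\mu}E_{\mu i}.$$
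With braces denoting anticommutators, put
$$\square=\{\bar\partial_0^*,\bar\partial_0\},\qquad L=\{\bar\partial_0^*,\bar\partial\}.$$
The operator $\square$ preserves type. We call $\psi$ **harmonic** if $\square\psi=0$. Since $\bar\partial^2=0$, the operator $L$ commutes with $\bar\partial$.

We use Bott's theorem [Bo] in the following form, where $\Sigma$ denotes a Schur functor.

> Let $\gamma'\in\mathbb Z^k$ and $\gamma''\in\mathbb Z^l$ be non-increasing. Put $\rho=(n,\dots,1)$ and $w=(\gamma',\gamma'')+\rho$. If $w$ has a repeated entry, the bundle $\Sigma^{\gamma'}S^*\otimes\Sigma^{\gamma''}(T/S)^*$ on $Z_x$ has no cohomology. Otherwise its only cohomology is in degree $\#\{a<b:w_a<w_b\}$. It equals $\Sigma^{w^+-\rho}T_x^*$, where $w^+$ is the decreasing rearrangement of $w$.

**Lemma 1.** The map $J$ identifies sections of $\mathcal E$ with harmonic forms of type $(0,0;0)$. There are no nonzero harmonic forms of type $(p,q;t)$ with $t\ge1$, with one exception: when $h=0$, those of type $(1,1;1)$ are the forms $\zeta\kappa$ with $\zeta\in\Gamma(X,U)$.

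*Proof.* On a fibre, $W=K_{Z_x}\otimes H^{-h}\otimes U_x$. By Hodge theory and Serre duality, the harmonic space of type $(p,q;t)$ is
$$H^t\big(Z_x,\ H^h\otimes\Lambda^pS\otimes\Lambda^q(T/S)^*\big)^*\otimes U_x .$$
Apply Bott's theorem with $\gamma'=(h^{k-p},(h-1)^p)$ and $\gamma''=(1^q,0^{l-q})$, where exponents denote repetition. There are three cases.

* If $\gamma'_k\ge\gamma''_1$, only $t=0$ occurs.
* If $\gamma'_k=\gamma''_1-1$, then $w_k=w_{k+1}$ and there is no cohomology.
* Otherwise $h=0$ and $p,q\ge1$. Then $w_{k-1}=w_{k+1}$ if $p\ge2$, and $w_k=w_{k+2}$ if $q\ge2$. If $p=q=1$, then $w$ is $\rho$ with two adjacent entries exchanged, so the cohomology is one-dimensional and has $t=1$.

In the exceptional case, $\zeta\kappa$ is harmonic because its coefficients are constant on $\mathrm{Fr}_x$. These forms therefore fill the harmonic space.

For type $(0,0;0)$, the harmonic space has the dimension of $\mathcal E_x$. The form $J\phi$ is harmonic because it has top vertical degree and $E_{\mu i}\varepsilon=0$. Finally, $J$ is injective because $\hat S^h\Lambda^{0,k}$ is irreducible. ∎

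This fixes the identification in the definition of $\mathcal P$. For a closed form $\psi$, we have $\mathcal P[\psi]=\phi$ exactly when the harmonic part of $\psi^{(0)}$ is $J\phi$.

**Lemma 2.** We have $L=\square-A-B-2C$. Consequently, if $L\psi=0$, the part of $\psi$ of lowest horizontal degree is harmonic.

*Proof.* By (4),
$$\{\bar\partial_0^*,\bar\partial_1\}=\xi_{i\mu}\theta^j[E_{\mu i},\nabla_j]+\xi_{i\mu}\theta^{\bar\nu}[E_{\mu i},\nabla_{\bar\nu}]=\xi_{i\mu}\theta^i\nabla_\mu-\xi_{i\mu}\theta^{\bar\mu}\nabla_{\bar i}=-A-B .$$
By (3), $E_{\sigma s}P_{j\bar i}=\delta_{sj}P_{\sigma\bar i}$ and $E_{\sigma s}P_{\mu\bar\nu}=-\delta_{\sigma\nu}P_{\mu\bar s}$. Hence
$$\{\bar\partial_0^*,\bar\partial_2\}=-P_{\sigma\bar i}\,\xi_{j\sigma}\theta^jv_i+P_{\mu\bar s}\,\xi_{s\nu}\theta^{\bar\nu}u_\mu=-2C .$$
The last assertion holds because $A$, $B$ and $C$ raise horizontal degree. ∎

All these objects are global on $Z$. A constant rescaling of the Kähler metric leaves the connection, the types, the map $J$ and the metric of each Grassmannian unchanged. It multiplies the bundle metric on each type by a constant. So $\bar\partial_0^*$, $\square$ and $L$ are unchanged. The same then holds for $A$, $B$ and $C$, which are determined by the components of $L$ with respect to type.

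## 5. The identity $L\mathcal Q\phi=0$

Regard $u=u_\mu e_\mu$ and $v=v_ie_{\bar i}$ as vectors with commuting coefficients. Let $\mathcal M_{p,q}$ be the space of forms
$$\psi=\tau(\underbrace{u,\dots,u}_{p},\underbrace{v,\dots,v}_{q})_\varepsilon ,$$
where $\tau$ is an $\mathcal E$-valued covariant tensor on $X$. These forms have type $(p,q;p+q)$. We have $J\phi\in\mathcal M_{0,0}$, and $A,B,C$ map $\mathcal M_{p,q}$ into $\mathcal M_{p+1,q}$, $\mathcal M_{p,q+1}$, $\mathcal M_{p+1,q+1}$, respectively.

**Lemma 3.** On $\mathcal M_{p,q}$:

(i) $\bar\partial_0^*=0$ and $\square=\alpha_p+\beta_q$;

(ii) $[A,B]=(l-k+2p-2q)\,C$;

(iii) $[A,C]=[B,C]=0$.

*Proof.* (i) View $\psi\in\mathcal M_{p,q}$ as a polynomial in $u$ and $v$, with formal derivatives $\partial_\mu=\partial/\partial u_\mu$ and $\partial_i=\partial/\partial v_i$. By (3),
$$E_{\mu i}\psi=0,\qquad E_{\nu\mu}\psi=u_\mu\partial_\nu\psi,\qquad -E_{ij}\psi=v_i\partial_j\psi+h\delta_{ij}\psi .$$
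The first equation gives $\bar\partial_0^*\psi=0$. By (4),
$$\square=E_{i\mu}E_{\mu i}+\xi_{j\nu}\omega_{i\mu}[E_{\nu j},E_{i\mu}]=E_{i\mu}E_{\mu i}+M_{\nu\mu}E_{\nu\mu}-M'_{ji}E_{ij},$$
where $M_{\nu\mu}=\xi_{i\nu}\omega_{i\mu}$ and $M'_{ji}=\xi_{j\mu}\omega_{i\mu}$. These are even derivations, and
$$M_{\nu\mu}u_\sigma=\delta_{\mu\sigma}u_\nu,\quad M_{\nu\mu}v_i=\xi_{i\nu}\theta^{\bar\mu},\quad M'_{ji}v_s=\delta_{is}v_j,\quad M'_{ji}u_\mu=\theta^i\xi_{j\mu}.$$
The chain rule and Euler's identity now give
$$\begin{aligned}
M_{\nu\mu}(u_\mu\partial_\nu\psi)&=\big(lp+p(p-1)\big)\psi+\xi_{i\nu}\kappa\,\partial_i\partial_\nu\psi,\\
M'_{ji}(v_i\partial_j\psi)&=\big(kq+q(q-1)\big)\psi+\kappa\,\xi_{i\nu}\,\partial_i\partial_\nu\psi,\\
hM'_{ii}\psi&=h(p+q)\psi .
\end{aligned}$$
The two mixed terms cancel because $\kappa$ is odd. The sum is $(\alpha_p+\beta_q)\psi$.

(ii) By (1),
$$R(u,v)e_\nu=P(u,v)e_\nu+P(e_\nu,v)u,\qquad R(u,v)e_{\bar j}=-P(u,v)e_{\bar j}-P(u,e_{\bar j})v .$$
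Since $C=-P(u,v)$, the endomorphism $R(u,v)$ multiplies $u$ by $-2C$, $v$ by $2C$, and $\varepsilon$ by $(k+1)C$. By (5), $R^U(u,v)=(l-k+h(k+1))C$.

By the Ricci identity, $[A,B]=u_\mu v_i[\nabla_\mu,\nabla_{\bar i}]$ acts as $R^U(u,v)$ minus the action of $R(u,v)$ on the arguments. Thus
$$[A,B]=\big(l-k+h(k+1)\big)C+2pC-2qC-h(k+1)C=(l-k+2p-2q)C .$$

(iii) Fix $b\notin\{a,c\}$, with no summation. By (1), the Bianchi identity $\nabla_cR_{b\bar ba\bar b}=\nabla_bR_{c\bar ba\bar b}$ reads $2\nabla_cP_{a\bar b}=0$. Conjugating gives $\nabla_{\bar c}P_{b\bar a}=0$. In particular $\nabla_\nu P_{\mu\bar i}=0$ and $\nabla_{\bar j}P_{\mu\bar i}=0$, which proves (iii). ∎

**Proposition 4.** For every $\phi\in\Gamma(X,\mathcal E)$, we have $\bar\partial_0^*\mathcal Q\phi=0$ and $L\mathcal Q\phi=0$.

*Proof.* The form $\mathcal Q\phi$ lies in $\bigoplus\mathcal M_{p,q}$, so Lemma 3(i) gives the first statement. On this space write $\square=\square'+\square''$, where $\square'=\alpha_p$ and $\square''=\beta_q$ on $\mathcal M_{p,q}$.

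Put $\chi=g(A)J\phi$ and $G=B+C$. The definition of $g$ gives $(\square'-A)\chi=0$. By Lemma 3, on $\mathcal M_{p,q}$,
$$[\square'-A,\,G]=(\alpha_{p+1}-\alpha_p)C-[A,B]=(2q+k+h)C=(\beta_{q+1}-\beta_q)C .$$
Now $\chi$ has $q=0$, while $G$ raises $q$ by one and commutes with $C$. Telescoping gives, for $m\ge1$,
$$(\square'-A)G^m\chi=\beta_m\,CG^{m-1}\chi .$$
We also have $\square''G^m\chi=\beta_mG^m\chi$. Divide both equations by $\beta_1\cdots\beta_m$ and sum over $m$:
$$(\square'-A)\mathcal Q\phi=C\,\mathcal Q\phi,\qquad \square''\mathcal Q\phi=(B+C)\,\mathcal Q\phi .$$
By Lemma 2, the sum of these two equations is $L\mathcal Q\phi=0$. ∎

## 6. Proof of the theorem

### Step 1. $\mathcal Q\phi$ is closed exactly when $\phi$ solves the field equation

Put $\eta=\bar\partial\mathcal Q\phi$. By Proposition 4, $L\eta=0$, so the lowest part of $\eta$ is harmonic. The form $\eta$ has degree $N+1$, so its components have $t=p+q-1$. In particular $\eta^{(0)}=0$.

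The part of $\mathcal Q\phi$ of horizontal degree one is $\big(\frac A{l+h}+\frac B{k+h}\big)\phi_\varepsilon$. By (4),
$$\begin{aligned}
\bar\partial_0A\phi_\varepsilon&=-\theta^iE_{i\mu}\nabla_\mu\phi_\varepsilon=-\theta^i(l\nabla_i+\nabla_\mu E_{i\mu})\phi_\varepsilon,\\
\bar\partial_0B\phi_\varepsilon&=\theta^{\bar\mu}E_{i\mu}\nabla_{\bar i}\phi_\varepsilon=\theta^{\bar\mu}(-k\nabla_{\bar\mu}+\nabla_{\bar i}E_{i\mu})\phi_\varepsilon .
\end{aligned}$$
Combining these with $\bar\partial_1\phi_\varepsilon$ gives
$$\eta^{(1)}=\frac{\theta^i}{l+h}\big(h\nabla_i-\nabla_\mu E_{i\mu}\big)\phi_\varepsilon+\frac{\theta^{\bar\mu}}{k+h}\big(h\nabla_{\bar\mu}+\nabla_{\bar i}E_{i\mu}\big)\phi_\varepsilon .\tag{8}$$

**The case $h>0$.** The components of $\eta$ of horizontal degree at least two have $t\ge1$. So by Lemma 1, $\eta=0$ if and only if $\eta^{(1)}=0$.

Let $\varepsilon_i$ be $\varepsilon$ with $e_{\bar i}$ omitted, signed so that $e_{\bar j}\wedge\varepsilon_i=\delta_{ij}\varepsilon$. By (3), $E_{i\mu}\phi_\varepsilon=-h\,\phi(e_{\bar\mu}\wedge\varepsilon_i,\varepsilon,\dots,\varepsilon)$. Hence (8) becomes
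$$\eta^{(1)}=-\frac{h\,\theta^i}{l+h}\,(\bar\partial_X^*\phi)(\varepsilon_i,\varepsilon,\dots,\varepsilon)+\frac{h\,\theta^{\bar\mu}}{k+h}\,(\bar\partial_X\phi)(e_{\bar\mu}\wedge\varepsilon,\varepsilon,\dots,\varepsilon).\tag{9}$$
So the field equation implies $\eta=0$.

For the converse, put $Y=\Lambda^{0,1}$, so that $\Lambda^{1,0}\cong Y^*$, and suppress the factor $U$. Pieri's rule gives
$$\begin{aligned}
Y\otimes\Sigma^{(h^k)}Y&=\Sigma^{(h^k,1)}Y\oplus\Sigma^{(h+1,h^{k-1})}Y,\\
Y^*\otimes\Sigma^{(h^k)}Y&=\Sigma^{(h^{k-1},h-1)}Y\oplus\Sigma^{(h^k,0^{l-1},-1)}Y .
\end{aligned}$$
The tensors $\bar\partial_X\phi$ and $\bar\partial_X^*\phi$ are images of $\nabla\phi$ under equivariant maps from these two modules to $\Lambda^{k\pm1}Y\otimes\hat S^{h-1}\Lambda^kY$. All weights of the targets have entries in $[0,h]$, so the second summands map to zero.

Each tensor therefore lies in the irreducible highest summand of its target. The evaluations in (9) are not all zero on the highest weight vector of that summand. By irreducibility, an element on which they vanish in every unitary frame is zero. Thus $\eta^{(1)}=0$ implies the field equation.

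**The case $h=0$.** Now $\phi_\varepsilon=\phi$ and $E_{i\mu}\phi=0$, so (8) vanishes identically. By Lemmas 1 and 2, $\eta^{(2)}=\zeta\kappa$ for some $\zeta\in\Gamma(X,U)$, and $\eta=0$ if and only if $\zeta=0$. By (6), the component of type $(1,1;1)$ is
$$\zeta\kappa=\bar\partial_0(\cdots)+\theta^jv_i\Big(\tfrac1k\nabla_j\nabla_{\bar i}-P_{j\bar i}\Big)\phi+\theta^{\bar\nu}u_\mu\Big(\tfrac1l\nabla_{\bar\nu}\nabla_\mu-P_{\mu\bar\nu}\Big)\phi .$$

Average the coefficients over $\mathrm{Fr}_x\cong\mathrm U(n)$. The left side is unchanged. The first term on the right disappears, since the fields $E_{i\mu}$ preserve Haar measure. A tensor component $\tau_{a\bar b}$ averages to $\frac1n\delta_{ab}\tau_{c\bar c}$. Therefore
$$n\zeta=\Big(\tfrac1k\nabla_a\nabla_{\bar a}+\tfrac1l\nabla_{\bar a}\nabla_a-2P_{a\bar a}\Big)\phi=\frac{\mathcal D_0\phi}{kl}.$$
So $\eta=0$ if and only if $\mathcal D_0\phi=0$.

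### Step 2. Every class has a representative annihilated by $\bar\partial_0^*$

Let $\psi$ be a closed $(0,N)$-form, and let $\square^{-1}$ be the Green operator of the fibres. In local trivializations of $\mathrm{Fr}$ and $U$, it does not depend on the base point, so it preserves smoothness.

For $m=0,1,\dots,n$ in turn, replace $\psi$ by
$$\psi-\bar\partial\big(\bar\partial_0^*\square^{-1}\psi^{(m)}\big).$$
This removes the $\bar\partial_0$-exact part of $\psi^{(m)}$ in the Hodge decomposition, and does not change lower horizontal degrees. At the end, $\bar\partial_0^*\psi=0$.

### Step 3. Any such representative equals $\mathcal Q\mathcal P[\psi]$

Suppose $\bar\partial\psi=0$ and $\bar\partial_0^*\psi=0$, and put $\phi=\mathcal P[\psi]$. Then $L\psi=0$, so $\psi^{(0)}$ is harmonic and equals $J\phi$.

By Proposition 4, $\psi-\mathcal Q\phi$ is annihilated by $L$. It has degree $N$ and no part of horizontal degree zero, so all its components have $t=p+q\ge1$. By Lemma 1, no such component can be harmonic and nonzero. Lemma 2 then gives $\psi=\mathcal Q\phi$.

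### Conclusion

By Steps 2 and 3, a class with Penrose transform $\phi$ has exactly one representative annihilated by $\bar\partial_0^*$, namely $\mathcal Q\phi$. In particular $\mathcal P$ is injective. Since this $\mathcal Q\phi$ is closed, Step 1 shows that $\phi$ solves the field equation.

Conversely, let $\phi$ be any solution. Then $\mathcal Q\phi$ is closed by Step 1. Since $(\mathcal Q\phi)^{(0)}=J\phi$, we have $\mathcal P[\mathcal Q\phi]=\phi$. This proves (a), (b) and (c). ∎
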